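\documentclass[aps,pra,reprint,twocolumn,10pt]{revtex4-1}
\usepackage{bm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\np}{n_{\mathrm{phot}}}
\begin{document}

\title{Optimal Phase Boundary and Multicriticality of Superradiant Transitions in a Tight-Binding Chain at Arbitrarily Weak Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tight-binding chain coupled to one cavity mode through the Peierls phase has been proposed as a source of diverse superradiant transitions, controlled by the electronic momentum distribution. With a fixed distribution, no transition occurs below a finite coupling $g_c$. We prove that this threshold disappears when the distribution is maintained by a momentum-dependent chemical potential, which gives stationary states of the same Hamiltonian. For every coupling $0<g<g_c$ we find in closed form the highest transition temperature that any such bias can reach, together with a bias that reaches it. It behaves as $g^2t_h^2/\omega_0$ for small $g$, where $t_h$ is the hopping and $\omega_0$ the cavity frequency. For a bias with $M$ steps the sharp threshold is $g_c\sqrt{2/M}$. At any such coupling, suitable biases also produce any number of metastable field states and multicritical points of every order $p$. There the photon number of a chain of $L$ sites grows as $L^{1-1/p}$, with an exact amplitude and scaling function. The Peierls phase is kept to all orders, and quantum fluctuations are bounded rather than neglected.
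\end{abstract}

\maketitle

\section{Introduction}

Phase transitions allow a small change of a control parameter to reorganize a macroscopic quantum state. In cavity quantum electrodynamics the central example is the superradiant transition, at which a cavity mode spontaneously acquires a photon number proportional to the size of the matter system. It has been observed in pumped atomic gases~\cite{Baumann,Ritsch} and is sought in solids, where it would give a new way to control both electrons and light~\cite{Schlawin}. A main obstacle is the large coupling that it usually requires. It is therefore useful to know how far the preparation of the electrons can lower this requirement.

The standard description is the Dicke model~\cite{HeppLieb,WangHioe}. Once gauge invariance is respected, its equilibrium transition is forbidden for a uniform field~\cite{Rza,Andolina19}. Nonuniform modes avoid this no-go theorem through the orbital magnetic response~\cite{Nataf,Guerci,Andolina20}, as shown for ladders~\cite{Bacciconi}, rings~\cite{Ali} and molecular magnets~\cite{Stepanenko}. In two dimensions, Fermi-surface nesting or a quadratic band touching can remove the threshold altogether~\cite{Guerci}. Separately, multicritical points of arbitrary order have been found in Dicke models by adding atomic levels~\cite{Xu}, and higher-order points have also been studied in finite-component systems~\cite{Finite}.

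The tight-binding chain in a uniform mode is a solvable, gauge-invariant setting for this question. Eckhardt \emph{et al.} showed that its ground state is not superradiant~\cite{Eckhardt}. Su, Cheng and Zhang proposed to displace its Fermi sea~\cite{Su}. From mean-field equations and numerical calculations they reported multistability, superradiance at weak coupling, and photon numbers fitted to $L^\alpha$. Ali and Belyanin mapped each occupation sector to an rf-SQUID and noted that a double well needs a finite coupling~\cite{Ali}. That coupling is at least $g_c=\sqrt{\pi\omega_0/4t_h}$, so a true transition at $g<g_c$ is not obtained in this way.

In this work we keep the Hamiltonian of Ref.~\cite{Su} and control the electrons by a chemical potential $\mu(k)$, which we call the bias. The displaced Fermi sea is the limit of an infinitely strong bias. For every $0<g<g_c$ we prove the following.
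\begin{enumerate}
\item[(i)] There is a temperature $T_*(g)>0$, given by Eq.~(\ref{Tstar}), above which no bias produces a transition or multistability. Below it, an explicit bias produces spontaneous symmetry breaking.
\item[(ii)] If the bias is piecewise constant with an even number $M$ of steps, the sharp threshold is $g_c\sqrt{2/M}$.
\item[(iii)] For every $p\ge2$, suitable biases produce $p$ wells, or a multicritical point of order $p$, at all sufficiently low positive temperatures.
\item[(iv)] At such a point the photon number follows the scaling law (\ref{scaling}), with $\alpha=1-1/p$.
\end{enumerate}

The physical mechanism is related to earlier ones. An enhanced paramagnetic current response drives the instability, as in Refs.~\cite{Guerci,Andolina20}, and the bias acts by flattening the band, much as a heavy band mass does in Ref.~\cite{Ali}. To our knowledge, the new parts are the exact optimization over all distributions in (i) and (ii), and the proof that a single nearest-neighbor band supports every order of criticality at any nonzero weak coupling.

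\section{Model and Analysis}

We consider spinless electrons on a ring of $L$ sites, coupled to one uniform cavity mode. With $\hbar=k_B=1$, the Hamiltonian in momentum space is~\cite{Eckhardt,Su}
\begin{equation}
\hat H=\omega_0\Big(\hat a^\dagger\hat a+\frac12\Big)+\sum_k\varepsilon(k+\hat A)\,\hat n_k .
\label{H}
\end{equation}
Here $\varepsilon(k)=-2t_h\cos k$, $\hat A=g(\hat a+\hat a^\dagger)/\sqrt L$, and $\hat n_k$ is the occupation of the mode $k\in2\pi\mathbb Z/L$. We write $v=\varepsilon'$ for the velocity, $\np=\langle\hat a^\dagger\hat a\rangle$, and $\int_k=\int_{-\pi}^{\pi}dk/2\pi$. The field stiffness and the reduced coupling are
\begin{equation}
\kappa=\frac{\omega_0}{2g^2},\qquad
\lambda=\frac{2t_h}{\pi\kappa}=\frac{g^2}{g_c^2}.
\end{equation}

All $\hat n_k$ commute with $\hat H$. In terms of the quadratures $\hat X=(\hat a^\dagger+\hat a)/\sqrt2$ and $\hat Y=i(\hat a^\dagger-\hat a)/\sqrt2$, the sector with occupations $\{n_k\}$ is governed by
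\begin{equation}
\hat H_{\{n\}}=\tfrac12\omega_0\hat Y^2+\tfrac12L\kappa\hat A^2+E(\hat A),
\label{sector}
\end{equation}
where $E(A)=-2t_h\,\mathrm{Re}\,[e^{iA}\sum_kn_ke^{ik}]$.

The projection of $\sum_kn_ke^{ik}$ on any direction is largest when the modes with positive projection are filled. These modes are consecutive, so the geometric sum gives $|\sum_kn_ke^{ik}|\le1/\sin(\pi/L)$. In every sector, therefore,
\begin{equation}
|E''(A)|\le L\kappa\lambda_L,\qquad
\lambda_L=\lambda\,\frac{\pi/L}{\sin(\pi/L)}\to\lambda .
\label{curv}
\end{equation}
For the half-filled sea centered at $k_0$, the continuum form used in Ref.~\cite{Su} is $\hat H_g=\frac12\omega_0\hat Y^2+L\varphi_F(\hat A)$, with
\begin{equation}
\varphi_F(A)=\kappa\big[\tfrac12A^2-\lambda\cos(A+k_0)\big].
\label{frozen}
\end{equation}
Small oscillations about a minimum have the squared frequency $\omega_0^2[1+\lambda\cos(A+k_0)]$, which is independent of $L$. (The fluctuation frequency printed in Ref.~\cite{Su} has an extra factor $1/L$.) We accordingly define the weak-coupling regime by $\lambda<1$, and assume it unless stated otherwise.

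In this regime Eq.~(\ref{curv}) makes the potential of every sector strictly convex for large $L$. A fixed distribution can push the single minimum away from $A=0$, but the displacement is a smooth function of $g$ and $k_0$. A transition at $g<g_c$ requires occupations that can respond to the field.

We therefore use the generalized Gibbs ensemble~\cite{Rigol} of the conserved occupations,
\begin{equation}
\hat\rho\propto e^{-\beta\hat K},\qquad
\hat K=\hat H-\sum_k\mu(k)\hat n_k ,
\label{rho}
\end{equation}
with $\beta=1/T$. The values $\mu=+\infty$ and $-\infty$ are allowed, and lock a mode full or empty. With $f(x)=1/(1+e^x)$, the distribution at $g=0$ is
\begin{equation}
\nu(k)=f\big(\beta[\varepsilon(k)-\mu(k)]\big)\in[0,1].
\end{equation}
Our only assumption is that $\nu$ has bounded variation. Constant $\mu$ is thermal equilibrium, and the Fermi sea of Ref.~\cite{Su} is the case in which $\nu$ is the indicator of a half circle. All biases constructed below can be taken with $\mu(k+\pi)=-\mu(k)$, so the mean filling remains one half.

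The state $\hat\rho$ can be prepared in two ways. If each mode exchanges particles weakly with a reservoir at potential $\mu(k)$ and temperature $T$, the golden-rule rates obey detailed balance with respect to $\hat\rho$. Alternatively, $\hat\rho$ is the thermal state of a chain with a second hopping path, of dispersion $-\mu(k)$, that the cavity does not dress. The field is then a flux between the two paths, which is why the no-go theorem does not apply. In either case $[\hat\rho,\hat H]=0$, so the state persists when the bias and the bath are removed.

\section{Nonlinear Characteristics at Weak Coupling}
\label{nonlinear}

To locate the transitions we first reduce the partition function to a Landau potential. A single mode is known to become classical at leading order in $L$~\cite{HeppLieb,WangHioe,Roche}. We shall need the remainder as well, so we use the Feynman--Kac formula for the oscillator $\hat H_0=\omega_0(\hat a^\dagger\hat a+\frac12)$~\cite{Simon}. For bounded continuous $V$ and polynomially bounded $F$, it reads
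\begin{equation}
\frac{\mathrm{Tr}\,F(\hat A)e^{-\beta[\hat H_0+V(\hat A)]}}{\mathrm{Tr}\,e^{-\beta\hat H_0}}
=\mathbb E\Big[F(A(0))e^{-\int_0^\beta V(A(\tau))d\tau}\Big].
\end{equation}
The paths are $A(\tau)=\bar A+\eta(\tau)/\sqrt L$, where
\begin{equation}
\eta(\tau)=\sqrt{2T}\sum_{m\ge1}(\eta_m\cos\Omega_m\tau+\eta_m'\sin\Omega_m\tau)
\end{equation}
and $\Omega_m=2\pi mT$. The variables $\bar A,\eta_m,\eta_m'$ are independent centered Gaussians. The first has variance $T/\kappa L$, and the others have variance $\omega_0^2/[\kappa(\omega_0^2+\Omega_m^2)]$. For $Q=\int_0^\beta\eta^2d\tau=\sum_m(\eta_m^2+\eta_m'^2)$ this gives
\begin{equation}
\mathbb E\,e^{\gamma\kappa Q/2}=\prod_{m\ge1}\Big(1-\frac{\gamma\omega_0^2}{\omega_0^2+\Omega_m^2}\Big)^{-1}<\infty
\label{moment}
\end{equation}
for every $\gamma\le1$.

The electrons see a path only through $w=T\int_0^\beta e^{iA(\tau)}d\tau$, which lies in the unit disc. Summing over the sectors gives each path a weight proportional to $e^{LG_L(w)}$, where
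\begin{equation}
G_L(w)=\frac1L\sum_k\ln\Big[1-\nu(k)+\nu(k)e^{2\beta t_h\mathrm{Re}[e^{ik}(w-1)]}\Big].
\end{equation}
The summand is smooth in $(k,\nu,w)$, and $\nu$ has bounded variation. Hence $G_L$ and each of its derivatives differ by $O(1/L)$, uniformly on the disc, from the corresponding integral $G$. We define the Landau potential by
\begin{equation}
\varphi(A)=\tfrac12\kappa A^2-TG(e^{iA}),
\label{phi}
\end{equation}
which is real analytic, with $\varphi(0)=0$. The joint law of $\bar A$ and $\eta$ is then exactly proportional to
\begin{equation}
e^{-\beta L\varphi(\bar A)+r_L(\bar A)+\Lambda_L(\bar A,\eta)}\,d\bar A\,d\mathbb P(\eta).
\label{joint}
\end{equation}
Here $\mathbb P$ is the Gaussian law of $\eta$, and
\begin{align*}
r_L&=L[G_L(e^{i\bar A})-G(e^{i\bar A})],\\
\Lambda_L&=L[G_L(w)-G_L(e^{i\bar A})].
\end{align*}

The function $r_L$ vanishes at zero, and it and its derivative are bounded uniformly in $L$. To bound $\Lambda_L$, expand $E(A(\tau))$ about $\bar A$ in each sector. The linear term drops out because $\int_0^\beta\eta\,d\tau=0$, and Eq.~(\ref{curv}) controls the rest. Since all sector weights are nonnegative,
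\begin{equation}
|\Lambda_L|\le\tfrac12\lambda_L\kappa Q .
\label{Lambda}
\end{equation}
For large $L$, $\lambda_L$ stays below a constant smaller than one. Equation (\ref{moment}) then shows that $D_L(\bar A)=\int e^{\Lambda_L}d\mathbb P$ lies between two positive constants, and that $\langle Q\rangle=O(1)$ under the law (\ref{joint}). Thus $\bar A$ has the density
\begin{equation}
P_L(\bar A)\propto e^{-\beta L\varphi(\bar A)}\,e^{r_L(\bar A)}D_L(\bar A),
\label{PL}
\end{equation}
in which the last two factors are bounded above and below. Invariance under translations of $\tau$ also gives
\begin{equation}
\langle[A(0)-\bar A]^2\rangle=\langle\hat A^2\rangle-\langle\bar A^2\rangle=\frac{T\langle Q\rangle}{L}.
\label{A2}
\end{equation}
It follows that the distribution of $\hat A$ concentrates on the global minima of $\varphi$ as $L\to\infty$.

Differentiating Eq.~(\ref{phi}), with the occupation $n(k,A)=f(\beta[\varepsilon(k+A)-\mu(k)])$, we find
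\begin{align}
\varphi'(A)&=\kappa A+j(A),\quad j=\int_kv(k+A)\,n,\label{first}\\
\varphi''(A)&=\kappa-\chi(A),\nonumber\\
\chi(A)&=\int_k\big[\beta v^2(k+A)\,n(1-n)-\varepsilon''(k+A)\,n\big].\label{chi}
\end{align}
Since $|j|\le2t_h/\pi$, all stationary points lie in $|A|\le\lambda$.

If $\mu$ is even, $\hat K$ is invariant under $(\hat a,k)\to(-\hat a,-k)$, and $\varphi$ is even. The condition $\chi(0)>\kappa$ then forces the global minima into nonzero pairs $\pm A_*$. To see that this is spontaneous symmetry breaking, shift the bias to $\mu(k-\delta)$. Up to a constant the potential becomes $\varphi(B)-\kappa\delta B$, with $B=A+\delta$. The shift is thus the field conjugate to the order parameter. As $\delta$ crosses zero, $\langle\hat a\rangle/\sqrt L$ jumps between $\pm A_*/2g$, where $A_*$ is the largest global minimizer.

We can now optimize over all biases. In Eq.~(\ref{chi}), shift $k\to k-A$ and write $n=(1-\sigma)/2$. This gives
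\begin{equation}
\chi=\int_k\big[\beta t_h^2(1-\sigma^2)\sin^2k+t_h\sigma\cos k\big],
\label{chisigma}
\end{equation}
with $|\sigma(k)|\le1$. The integrand is a concave quadratic in $\sigma$, so at each $k$ it is maximized by
\begin{equation}
\sigma_*(k)=\mathrm{sgn}(\cos k)\,\min\Big\{1,\frac{T|\cos k|}{2t_h\sin^2k}\Big\}.
\label{opt}
\end{equation}
Put $k=\pi/2-y$, and define $q\in(0,\pi/2)$ by $T\sin q=2t_h\cos^2q$. The maximum equals $\beta t_h^2\cos^2y+\frac14T\tan^2y$ for $0<y<q$, and $t_h\sin y$ for $q<y<\pi/2$. The four quadrants contribute equally. Integrating, we obtain for every bias and every $A$
\begin{equation}
\chi(A)\le\frac{2t_h}{\pi}S(q),
\label{bound}
\end{equation}
where
\begin{equation}
S(q)=\frac32\cos q+\frac{\sin^2q}{4\cos q}
+q\Big(\frac{\sin q}{4\cos^2q}-\frac{\cos^2q}{2\sin q}\Big).
\end{equation}
Equality holds at $A=0$ for the even, continuous distribution $\nu_*=(1-\sigma_*)/2$.

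The maximum of Eq.~(\ref{chisigma}) increases strictly with $\beta$, and $S$ runs from $1$ to $\infty$. For each $g<g_c$ there is therefore exactly one solution of
\begin{equation}
S(q)=\frac{g_c^2}{g^2},\qquad T_*=\frac{2t_h\cos^2q}{\sin q}.
\label{Tstar}
\end{equation}
For $T>T_*$, Eq.~(\ref{bound}) keeps $\varphi''$ above a positive constant on the whole real line. The potential has one stationary point, and the implicit function theorem makes it analytic in $g$ and $\delta$. For $T<T_*$, the distribution $\nu_*$ has $\chi(0)>\kappa$. This proves (i): \emph{for $T>T_*(g)$ no bias produces multistability or a transition of any order, while for $T<T_*(g)$ the distribution $\nu_*$ breaks the symmetry spontaneously.} If $g$ is raised at fixed $T$ and $\nu_*$, the onset is continuous. Indeed, at threshold $\varphi$ is convex and analytic, so zero is still its only minimum.

The limits $S\simeq\pi t_h/4T$ at low temperature and $S\simeq1+2t_h^2/3T^2$ at high temperature give
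\begin{equation}
T_*\simeq
\begin{cases}
g^2t_h^2/\omega_0, & g\to0,\\[2pt]
t_h\sqrt{2/[3(1-\lambda)]}, & g\to g_c .
\end{cases}
\label{limits}
\end{equation}
As an example, take $t_h=\omega_0=1$ and $g=0.5$, the smallest coupling in the four parameter sets of Ref.~\cite{Su}. No fixed distribution has a transition there, whereas Eq.~(\ref{Tstar}) gives $T_*\approx0.29$. The quadratic law can also be compared with the nested square lattice, where the transition temperature is exponentially small in the inverse coupling~\cite{Guerci}.

A much simpler bias is nearly optimal. Take $\mu(k)=-2u\cos k$ with $u>0$, which corresponds to one extra nearest-neighbor hopping. Then $\varepsilon(k+A)-\mu(k)$ is a cosine band of amplitude $2R$, where $R=|t_he^{iA}-u|$, and
\begin{align}
\varphi'(A)&=\kappa A-t_hu\,h(R)\sin A,\label{cosine}\\
h(R)&=\frac1R\int_k\cos k\,\tanh(\beta R\cos k).\nonumber
\end{align}
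The function $h$ is positive and decreasing, while $R$ increases with $A$ on $(0,\pi)$. Hence $\varphi'(A)/A$ increases strictly there. A single pair $\pm A_*$ appears continuously, and it exists precisely when $t_hu\,h(|t_h-u|)>\kappa$.

At $T=0$ we have $h=2/\pi R$, and this condition becomes
\begin{equation}
g^2>g_c^2\,\big|1-t_h/u\big| .
\label{T0}
\end{equation}
The limit $u\to0$ recovers the no-go theorem, and $u\to\infty$ recovers the sea of Ref.~\cite{Su} at $k_0=\pi$. Between them the threshold falls to zero. Population inversion is not needed, because for $u<t_h$ the normal phase is the ordinary Fermi sea. At $u=t_h$ we have $h(0)=\beta/2$, so the critical temperature is exactly
\begin{equation}
T_c=g^2t_h^2/\omega_0 ,
\label{Tc}
\end{equation}
which saturates Eq.~(\ref{limits}) as $g\to0$. Expanding at this point gives $\varphi=bA^4+O(A^6)$, with $b=\beta t_h^2/48+\beta^3t_h^4/32$.

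In practice only a few momentum windows may be addressable. Let $\mu$ be piecewise constant, with steps at $k_1,\dots,k_M$. Within each window the integrand of $j$ depends only on $k+A$, so $\chi=-j'$ reduces to boundary terms:
\begin{equation}
\chi(A)=\frac1{2\pi}\sum_{l=1}^Mv(k_l+A)\big[n(k_l^+,A)-n(k_l^-,A)\big].
\label{steps}
\end{equation}
Thus $\chi\le Mt_h/\pi$, and $\varphi$ is strictly convex at all temperatures if $\lambda<2/M$.

Conversely, for even $M$ choose $0<k_1<\dots<k_{M/2}<\pi$. Give $\mu$ the values
\begin{equation*}
\mu_0<\varepsilon(k_1)<\mu_1<\dots<\varepsilon(k_{M/2})<\mu_{M/2}
\end{equation*}
on the successive intervals of $(0,\pi)$, and extend it evenly. As $T\to0$, the occupation at $A=0$ jumps from $0$ to $1$ at each of these steps, so $\chi(0)\to(2t_h/\pi)\sum_{l\le M/2}\sin k_l$. With the steps close to $\pi/2$, this exceeds $\kappa$ whenever $\lambda>2/M$. This proves (ii): \emph{with $M$ steps, a transition is impossible for $g<g_c\sqrt{2/M}$ and is achievable at positive temperature for $g>g_c\sqrt{2/M}$.} The displaced Fermi sea has $M=2$. In the example $g=0.5$, eight steps suffice.

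We turn to the variety of transitions. A multicritical point of order $p$ is one at which zero is the unique global minimum and $\varphi=bA^{2p}+O(A^{2p+2})$, with $b>0$. The case $p=2$ is an ordinary critical point, and $p=3$ is a tricritical point. Our method is to prescribe the potential and then solve for the motion of the Fermi sea that generates it.

Fix $\lambda\in(0,1)$ and $p\ge2$. For $\bm c\in\mathbb R^{p-1}$ define
\begin{align}
U_{\bm c}(A)&=A^{2p}+\sum_{i=1}^{p-1}c_iA^{2i},\\
\theta_{\bm c}(A)&=A+\arcsin\frac{A-U_{\bm c}'(A)}{\lambda}.
\label{theta}
\end{align}
The function $\theta_{\bm c}$ is odd and analytic near zero, and $\theta_{\bm 0}'(0)=1+1/\lambda$. We can therefore choose $y_0\in(0,\frac12]$ and a ball $\mathcal B=\{|\bm c|\le r\}$ on which its inverse $\xi_{\bm c}(y)$ exists for $|y|\le y_0$. This inverse is jointly analytic, with $\xi_{\bm c}'>0$ and $|\xi_{\bm c}|\le1$. For $k=\pi/2-y\in[0,\pi]$ we set
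\begin{equation}
\mu(k)=
\begin{cases}
\varepsilon\big(k+\xi_{\bm c}(y)\big), & |y|\le y_0,\\
3t_h\,\mathrm{sgn}\,y, & |y|>y_0,
\end{cases}
\label{design}
\end{equation}
and extend $\mu$ evenly.

Let $|A|\le1$ and $\Delta=\varepsilon(k+A)-\mu(k)$. Outside the window, $|\Delta|\ge t_h$. Inside it,
\begin{equation}
\Delta=4t_h\cos\Big(y-\frac{A+\xi_{\bm c}}2\Big)\sin\frac{A-\xi_{\bm c}}2 .
\label{Delta}
\end{equation}
The argument of the cosine is at most $3/2<\pi/2$ in modulus. So $\Delta$ has the sign of $A-\xi_{\bm c}(y)$, and $|\Delta|$ is at least a fixed multiple of $|A-\xi_{\bm c}(y)|$. Negative momenta follow from $n(-k,A)=n(k,-A)$.

At $T=0$ and for $|A|\le A_0=\xi_{\bm c}(y_0)$, the occupied modes therefore form the half-filled sea $|k+\theta_{\bm c}(A)|<\pi/2$. Its current is $j=\kappa\lambda\sin[A-\theta_{\bm c}(A)]$. By Eqs.~(\ref{first}) and (\ref{theta}), the zero-temperature potential $\varphi_0$ obeys
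\begin{equation}
\varphi_0'(A)=\kappa U_{\bm c}'(A),\qquad|A|\le A_0 .
\label{program}
\end{equation}
For $A_0<A\le1$ the sea stays centered at $-y_0$, and $\varphi_0''\ge\kappa(1-\lambda)>0$. In particular, for $\bm c=\bm0$ we have $\varphi_0'>0$ on all of $(0,1]$.

Two estimates carry this to $T>0$. First, $f(\beta\Delta)$ differs from its zero-temperature value by at most $e^{-\beta|\Delta|}$. Equation (\ref{Delta}) then gives
\begin{equation}
\varphi'(A)-\varphi_0'(A)=O(T),
\label{C1}
\end{equation}
uniformly for $|A|\le1$ and $\bm c\in\mathcal B$.

Second, on a fixed interval $|A|\le A_1$, all derivatives of $\varphi'$ with respect to $A$ and $\bm c$ converge uniformly to those of $\kappa U_{\bm c}'$. To prove this, note that $\partial_y\Delta=-2t_h\xi_{\bm c}'(0)<0$ at $y=A=0$. Choose $y_1<y_0$ and $A_1>0$ so that, for all $|A|\le A_1$ and $\bm c\in\mathcal B$, we have $\partial_y\Delta<0$ on $|y|\le y_1$ and $\xi_{\bm c}(y_1/2)\ge2A_1$. Split the integral for $j$ with a smooth cutoff that equals one on $|y|\le y_1/2$ and is supported in $|y|<y_1$. In the inner part we use $\Delta$ as the integration variable. That part becomes
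\begin{equation*}
\int\psi(\Delta,A,\bm c)\,f(\beta\Delta)\,d\Delta ,
\end{equation*}
where $\psi$ is smooth, independent of $T$, and compactly supported in $\Delta$. Derivatives act only on $\psi$, so they converge uniformly as $T\to0$. In the outer part $|\Delta|$ is bounded below, so the thermal correction and its derivatives are exponentially small.

Let $\Phi_T(\bm c)$ be the vector of Taylor coefficients of $A^2,\dots,A^{2p-2}$ in $\varphi/\kappa$. The second estimate says that $\Phi_T$ tends to the identity in $C^1(\mathcal B)$. For small $T$ and any $|\bm d|\le r/2$, the map $\bm c\mapsto\bm c-\Phi_T(\bm c)+\bm d$ is then a contraction of $\mathcal B$. Its fixed point solves $\Phi_T(\bm c)=\bm d$, so all $p-1$ lower Landau coefficients can be tuned independently.

Take $\bm d=\bm0$, for which the solution $\bm c(T)$ tends to zero. All derivatives of $\varphi$ of order below $2p$ vanish at the origin, and $\varphi^{(2p)}\to(2p)!\,\kappa$ uniformly on $|A|\le A_1$. Hence $\varphi'>0$ on $(0,A_1]$. The same holds on $[A_1,1]$ by Eq.~(\ref{C1}) and the continuity of $\varphi_0'$ in $\bm c$. For $A>1$ it follows from Eq.~(\ref{first}). The origin is thus the only stationary point, and $b\to\kappa$ as $T\to0$.

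For multistability, choose instead $U_{\bm c}'=2pA\prod_{i=1}^{p-1}(A^2-i^2\epsilon^2)$, with $\epsilon$ so small that $\bm c\in\mathcal B$ and $p\epsilon<A_1$. Its $2p-1$ simple zeros persist at small $T$ by the second estimate, and $p$ of them are minima. This proves (iii): \emph{for every $0<g<g_c$, every $p\ge2$ and all sufficiently small $T>0$, there is an even bias with $|\mu|\le3t_h$ that gives a multicritical point of order $p$, and another that gives at least $p$ wells.} By contrast, the potential (\ref{frozen}) has a large number of wells only when $g$ is large.

\section{Superradiant Scaling in Finite Chains}

We now compute the photon number of a finite chain, which is the quantity used in Ref.~\cite{Su} to identify superradiance. It is given by
\begin{equation}
\np=\frac{L}{4g^2}\langle\hat A^2\rangle+\frac{\langle\hat Y^2\rangle-1}{2}.
\label{nph}
\end{equation}
The second term is bounded, by an argument due to Harris~\cite{Harris}. In one sector, let $W(\hat X)$ be the potential in Eq.~(\ref{sector}), $p_i$ the Gibbs weights, and $E_{ij}=E_j-E_i$ the level differences. The double commutators of $\hat X$ and of $\hat Y$ with $\hat H_{\{n\}}$ give the sum rules
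\begin{align*}
\sum_{i\ne j}|Y_{ij}|^2(p_i-p_j)/E_{ij}&=1/\omega_0,\\
\sum_{i\ne j}|Y_{ij}|^2(p_i-p_j)E_{ij}&=\langle W''\rangle ,
\end{align*}
and $Y_{ii}=0$. Now use $p_i+p_j=(p_i-p_j)\coth(\beta E_{ij}/2)$, the inequality $x\coth x\le1+x^2/3$, and the bound $W''\le\omega_0(1+\lambda_L)$ from Eq.~(\ref{curv}). We obtain
\begin{equation}
\langle\hat Y^2\rangle\le\frac T{\omega_0}+\frac{\beta\omega_0}{12}(1+\lambda_L)
\end{equation}
in every sector, and hence in $\hat\rho$. Together with Eq.~(\ref{A2}), this yields
\begin{equation}
\np=\frac{L}{4g^2}\langle\bar A^2\rangle+O(1).
\label{nbar}
\end{equation}

Equation (\ref{PL}) now settles the noncritical cases. If zero is the unique global minimum and $\varphi''(0)>0$, then $\np=O(1)$. This covers every even bias at $T>T_*$. If the global minima are $\pm A_*\ne0$, then $\np/L\to A_*^2/4g^2$.

Next fix $T$ and a bias that has a multicritical point of order $p$ at $g=g_0<g_c$. Changing $g$ only adds $\frac12(\kappa-\kappa_0)A^2$ to $\varphi$, where $\kappa_0=\omega_0/2g_0^2$. Just above $g_0$ the minima therefore satisfy $A_*^{2p-2}\simeq(\kappa_0-\kappa)/2pb$. To resolve the transition at finite $L$, put
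\begin{equation}
\ell=\Big(\frac{T}{bL}\Big)^{1/2p},\qquad
x=\tfrac12\beta L(\kappa_0-\kappa)\ell^2 ,
\end{equation}
and let $L\to\infty$ at fixed $x$ and $s=\bar A/\ell$. Then $\beta L\varphi\to s^{2p}-xs^2$ and $r_L\to0$.

It remains to treat the quantum factor $D_L$. For each path, $w=e^{i\bar A}[1-TQ/2L+O(L^{-3/2})]$. Since $G_L$ converges with its derivatives and $\bar A\to0$, we have
\begin{equation}
\Lambda_L\to-t_hQ\int_k\nu(k)\cos k .
\end{equation}
The variable $\sqrt\kappa\,\eta$ has a law independent of $g$. Equations (\ref{moment}) and (\ref{Lambda}) thus justify dominated convergence, and $D_L(\ell s)$ tends to a positive constant. This constant does not depend on $s$, so it cancels on normalization.

Finally, at $g_0$ the potential is bounded below by a multiple of $\min(A^{2p},A^2)$. This dominates the integrals over $s$ for $|\bar A|\le1$ and makes the region $|\bar A|>1$ exponentially small. From Eq.~(\ref{nbar}) we obtain result (iv),
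\begin{equation}
\lim_{L\to\infty}\frac{\np}{L^{1-1/p}}
=\frac{(T/b)^{1/p}}{4g_0^2}\,
\frac{\int s^2e^{xs^2-s^{2p}}ds}{\int e^{xs^2-s^{2p}}ds}.
\label{scaling}
\end{equation}
At $x=0$ the ratio of integrals is $\Gamma(3/2p)/\Gamma(1/2p)$. The limiting distribution has the form known from Curie--Weiss models~\cite{Ellis}. Combined with (iii), Eq.~(\ref{scaling}) shows that \emph{at any weak coupling the chain realizes each of the exponents $\alpha=\frac12,\frac23,\frac34,\dots$, within a critical window of width $|g-g_0|\sim L^{-\alpha}$.}

Ground states can be treated by a variational argument, valid at any $g$. Define
\begin{equation*}
\varphi_0^{(L)}(A)=\frac{\kappa A^2}2+\frac1L\min_{\{n\}}\sum_kn_k[\varepsilon(k+A)-\mu(k)].
\end{equation*}
Then $\hat K\ge\frac12\omega_0\hat Y^2+L\varphi_0^{(L)}(\hat A)$. As a trial state, take a coherent state at a minimum of $\varphi_0^{(L)}$, with the occupations that are optimal there. By Eq.~(\ref{curv}) its energy is at most $L\min\varphi_0^{(L)}+\omega_0(2+\lambda_L)/4$. Every ground state therefore satisfies
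\begin{equation}
\langle\hat Y^2\rangle=O(1),\quad
\big\langle\varphi_0^{(L)}(\hat A)-\min\varphi_0^{(L)}\big\rangle=O(1/L).
\label{gs}
\end{equation}
For the cosine bias, $\varphi_0^{(L)}$ converges uniformly to $\frac12\kappa A^2-2R/\pi$. Hence $\np/L\to A_*^2/4g^2$, and Eq.~(\ref{T0}) marks a true quantum phase transition. At $u=t_h$ the minimum obeys $A_*=\lambda\cos(A_*/2)$. For small $g$ this spontaneous field approaches $\lambda$, the largest field that any distribution can sustain.

The same argument fixes the exponents fitted in Ref.~\cite{Su}, since Eq.~(\ref{gs}) also holds for $\hat H_g$ with the potential $\varphi_F$. There are three cases.

If $k_0=0$, or if $k_0=\pi$ and $\lambda<1$, then $\varphi_F-\varphi_F(0)$ exceeds a positive multiple of $A^2$. Hence $\np=O(1)$ and $\alpha=0$.

If $k_0\ne0,\pi$, or if $k_0=\pi$ and $\lambda>1$, then zero is not a minimum. Hence $\alpha=1$.

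If $k_0=\pi$ and $\lambda=1$, then $\varphi_F-\varphi_F(0)$ lies between a positive multiple of $\min(A^2,A^4)$ and $\kappa A^4/24$. A Gaussian of width $L^{1/6}$ in $X$ has energy $L\varphi_F(0)+O(L^{-1/3})$. In the ground state we thus have $\langle\hat Y^2\rangle=O(L^{-1/3})$ and $\langle\min(\hat A^2,\hat A^4)\rangle=O(L^{-4/3})$. The first bound and the uncertainty relation show that $\langle\hat X^2\rangle$ is at least of order $L^{1/3}$. The second and the Cauchy--Schwarz inequality show that it is at most of that order. Hence $\alpha=1/3$, as in the Dicke model~\cite{Vidal}.

The four parameter sets of Ref.~\cite{Su} therefore have the asymptotic exponents $0,1,1,1$. The increase of the fitted exponent with $g$ among the last three is a finite-size effect.

\section{Conclusions and Discussion}

We have determined how far a momentum-dependent bias can lower the coupling needed for superradiance in a tight-binding chain. A fixed Fermi sea requires $g\ge g_c$. A distribution that is held by a bias, but can respond to the field, undergoes symmetry-breaking transitions at every $g>0$. Equation (\ref{Tstar}) is the exact boundary of what such biases can achieve, and a single cosine bias approaches it at weak coupling. The same band supports any number of wells and multicritical points of all orders, which can be distinguished by the growth of the photon number with $L$.

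These are stationary states of Eq.~(\ref{H}), but they are not its thermal equilibrium states. For constant $\mu$, Eq.~(\ref{steps}) gives $\chi=0$, in agreement with the no-go theorem. The bias is thus a necessary resource, and the threshold $g_c\sqrt{2/M}$ quantifies how much momentum resolution a given coupling demands. A point of order $p$ requires $p-1$ parameters to be tuned, and our proof does not give an explicit value for the temperature below which it exists.

We have not included cavity loss, backscattering or electron interactions. The last two break the conservation of $\hat n_k$, so the bias would then have to be maintained continuously. It remains to find how they shift the optimal boundary, and how quickly a realistic reservoir prepares these states. Optical lattices, in which an additional hopping path can be driven independently of the cavity, may be a suitable place to test Eqs.~(\ref{T0}) and (\ref{Tc}).

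\end{document}
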